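# Continuous-time random walks yielding the exact solution of the space-time fractional diffusion equation, and the best accuracy attainable without coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a continuous-time random walk can reproduce the Green function of the diffusion equation of order $0<\alpha\le2$ in space and $0<\beta<1$ in time. For $\alpha<2$ no scaling limit is needed: we construct a coupled walk with independent identically distributed steps whose probability density equals the Green function at all times beyond a prescribed threshold. For $\alpha=2$ no such walk exists. Uncoupled walks are never exact. With $n$ expected jumps before the threshold, their smallest error in total variation is $\exp[-\Theta(n^{1/(2\beta)})]$, while the usual walk with Lévy jumps and Mittag-Leffler waiting times has an error of at least order $1/n$. Explicit jump and waiting-time distributions attain the optimal rate. They also give a Monte Carlo method with polylogarithmic cost per sample when the order and the diffusion coefficient are measurable functions of position.

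## I. Introduction

Continuous-time random walks (CTRWs) are the standard microscopic model behind fractional diffusion equations (FDEs). Fulger, Scalas, and Germano [1] combined transformation formulas for Lévy and Mittag-Leffler random numbers into a Monte Carlo method for the space-time FDE. Their walk reaches the Green function only as its scale parameters vanish, and they left convergence bounds open. Mittag-Leffler waiting times do lead exactly to a time-fractional master equation [2], but its spatial operator is bounded and differs from that of the FDE.

The rigorous error bounds obtained since then, for broad classes of spatial operators, are powers of the number $n$ of jumps [3–5]. The most recent, by Sidorenko and Kolokoltsov [5], is $O(n^{-\chi})$ with $\chi<1$ for smooth test functions. For smooth functionals of Lévy-driven equations, any fixed power can be reached by matching moments of the Lévy measure [6,7]; we borrow this idea below. The limit process can also be sampled exactly without a walk, provided its random clock is independent of the position [8,9]. When the fractional order depends on position, CTRWs remain a basic tool [10,11].

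Here we find the best accuracy that a CTRW can have. For $\alpha<2$ a coupling between jumps and waiting times removes the error altogether. Without coupling we obtain matching upper and lower bounds, smaller than every power of $1/n$.

## II. Theory

### A. Continuous-time random walks

Let $(\xi_i,\tau_i)\in\mathbb R\times[0,\infty)$ be independent identically distributed (i.i.d.) jumps and waiting times, with $P(\tau_i>0)>0$. Their joint law is $\varphi$, and its marginals are $\lambda$ and $\psi$. The walk is uncoupled if $\varphi=\lambda\psi$. Put

$$x_k=\sum_{i\le k}\xi_i,\qquad t_k=\sum_{i\le k}\tau_i,\qquad N(t)=\max\{k:t_k\le t\}.$$

There are two usual conventions [12,13]. A *wait-first* walk is at $x_{N(t)}$ at time $t$, and a *jump-first* walk is at $x_{N(t)+1}$. We write $p(\cdot,t)$ for the law of the position.

A hat denotes a Fourier transform, and a tilde a Laplace or Fourier-Laplace transform. Summing over the values of $N(t)$ gives the Montroll-Weiss formulas for $F(\kappa,s)=s\tilde p(\kappa,s)$:

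$$F=\frac{1-\tilde\psi}{1-\tilde\varphi}\quad\text{(wait-first)},\qquad 1-F=\frac{1-\hat\lambda}{1-\tilde\varphi}\quad\text{(jump-first)}.\tag{1}$$

The measure $V_t=\sum_{k\ge0}P(x_k\in\cdot\,,\,t_k\le t)$ has finite mass $1+\mathbb EN(t)$. Writing $1-e^{i\kappa x_{N(t)+1}}$ as a telescoping sum gives the second formula in the time domain:

$$1-\hat p(\kappa,t)=[1-\hat\lambda(\kappa)]\,\hat V_t(\kappa).\tag{2}$$

### B. Fractional diffusion equation

Throughout, $0<\alpha\le2$, $0<\beta<1$, and $A=|\kappa|^\alpha$. With a Caputo derivative in time and a Riesz derivative in space, the problem

$$\frac{\partial^\beta u}{\partial t^\beta}=\frac{\partial^\alpha u}{\partial|x|^\alpha},\qquad u(x,0^+)=\delta(x)\tag{3}$$

has the solution

$$\hat u(\kappa,t)=E_\beta(-At^\beta),\qquad G(\kappa,s):=s\tilde u(\kappa,s)=\frac{s^\beta}{s^\beta+A},\tag{4}$$

where $E_\beta$ is the Mittag-Leffler function. Multiplying times by $\gamma$ and lengths by $\gamma^{\beta/\alpha}$ leaves this family of laws invariant, so we may choose the unit of time freely.

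We also consider heterogeneous media [14,15]. Let $\beta(x)\in[\beta_0,\beta_1]\subset(0,1)$ and $D(x)\in[D_0,D_1]\subset(0,\infty)$ be Borel functions. Let $Y(r)$ be the stable Lévy process whose density $\ell_r$ has transform $e^{-rA}$. Given $Y$, let the clock $S(r)$ be the increasing process with independent increments such that

$$\mathbb E[e^{-sS(r)}\mid Y]=\exp\Big(-\int_0^r f_{r'}(s)\,dr'\Big),\qquad f_r(s)=\frac{s^{\beta(Y(r))}}{D(Y(r))}.\tag{5}$$

Put $\sigma(t)=\inf\{r:S(r)>t\}$ and $X(t)=Y(\sigma(t))$. This is the stochastic solution of the backward equation $\partial_t^{\beta(x)}v=D(x)\,\partial^\alpha v/\partial|x|^\alpha$; for measurable coefficients we take it as the definition of the dynamics. For constant $\beta$ and $D=1$, the density of $X(t)$ is $u(\cdot,t)$.

### C. Accuracy of a walk as a solution of the equation

We measure errors by the total variation distance $d_{\rm TV}$, the largest difference between the probabilities that two laws give to an event.

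The walk of Ref. [1], with time scale $\gamma_t$, makes on average $n=(t/\gamma_t)^\beta/\Gamma(1+\beta)$ jumps up to time $t$. It has an atom at the origin, so its error is at least

$$E_\beta\big(-(t/\gamma_t)^\beta\big)\sim\frac{\sin\pi\beta}{\pi\beta\,n}.$$

Smooth observables converge no faster in general. By Eq. (1), the characteristic function of that walk is given by Eq. (4) with $A$ replaced by $(1-e^{-\gamma_t^\beta A})/\gamma_t^\beta$, a change of order $1/n$.

Our results hold beyond a threshold $t_*>0$, which can be chosen at will.

**Theorem 1 (exact solution).** *If $\alpha<2$, there is a joint probability density $\varphi(\xi,\tau)$ whose jump-first walk satisfies*

$$p(\cdot,t)=u(\cdot,t)\qquad\text{for all }t\ge t_*.\tag{6}$$

*Its expected number of jumps up to a time $t\ge t_*$ is $C_{\alpha,\beta}(t/t_*)^\beta$. If $\alpha=2$, no jump-first walk satisfies Eq. (6). No wait-first walk satisfies it for any $\alpha$.*

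For uncoupled walks we allow either convention and also an arbitrary independent random starting point. Define

$$\varepsilon_n(T)=\inf\ \sup_{t_*\le t\le Tt_*}d_{\rm TV}\big(p(\cdot,t),u(\cdot,t)\big),$$

where the infimum is over all such walks with $\mathbb EN(t_*)\le n$.

**Theorem 2 (best uncoupled walk).** *There are positive constants $c,C,T_0$, depending only on $\beta$, such that for $n\ge1$ and $T_0\le T\le\infty$,*

$$\exp\big(-Cn^{1/(2\beta)}\big)\le\varepsilon_n(T)\le C\exp\big(-cn^{1/(2\beta)}\big).\tag{7}$$

The upper bound is a special case of the next result, where $t_*=1$.

**Theorem 3 (heterogeneous media).** *For every integer $m\ge2$, the position $x(t)$ of the walk defined in Sec. III satisfies*

$$\sup_{t\ge1}d_{\rm TV}\big(x(t),X(t)\big)\le Ce^{-cm}.$$

*Its expected number of jumps up to a time $t\ge1$ is at most $C(D_1/D_0)(m^2t)^{\beta_1}$. The constants depend only on $\beta_0$ and $\beta_1$.*

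## III. Random numbers for jumps and waiting times

### A. Linnik distribution of jumps

We observe $Y$ at the points $r_1<r_2<\cdots$ of an independent Poisson process of rate $\Lambda_*$, as in exponential time stepping [16]. The increments are i.i.d. with the Linnik density

$$\lambda(\xi)=\int_0^\infty\Lambda_*e^{-\Lambda_*r}\ell_r(\xi)\,dr,\qquad\hat\lambda=\frac{\Lambda_*}{\Lambda_*+A}.\tag{8}$$

They are generated as $(-\log v/\Lambda_*)^{1/\alpha}\xi_\alpha$ [17]. Here $v$ is uniform on $(0,1)$, and $\xi_\alpha$ is an independent standard stable number from the formula of Chambers, Mallows, and Stuck [18].

### B. Corrected power-law distribution of waiting times

The Lévy density with Laplace exponent $s^\beta$ is $\nu(\tau)=\beta\tau^{-1-\beta}/\Gamma(1-\beta)$. We modify it so that its mass becomes finite while its exponent barely changes at small $s$. Put

$$b=\frac{10m^2}{1-\beta},\qquad q=1-\frac mb,$$

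and, with $L_k^{(\gamma)}$ the Laguerre polynomials, define

$$h(\tau)=1-e^{-b\tau}+\frac{b\tau e^{-b\tau}}{1-\beta},$$

$$\rho(\tau)=\frac{(m/b)^{2-\beta}}{1-\beta}\,e^{-m\tau}\sum_{k=1}^{m-1}kq^{k-1}L_k^{(-\beta)}(m\tau),$$

$$\mu(\tau)=\nu(\tau)\,\frac{h(\tau)+\rho(\tau)-\rho(0)}{1-\rho(0)}.\tag{9}$$

**Lemma 1.** *We have $0\le\rho(0)\le1/4$ and $|\rho-\rho(0)|\le h/2$. Hence $h\nu/2\le\mu\le2h\nu$.*

*Proof.* We use the identities

$$L_k^{(-\beta)}=L_k^{(1-\beta)}-L_{k-1}^{(1-\beta)},\qquad \frac d{dy}\big[e^{-y}L_k^{(-\beta)}(y)\big]=-e^{-y}L_k^{(1-\beta)}(y),$$

and Szegő's inequality $e^{-y/2}|L_k^{(\gamma)}(y)|\le L_k^{(\gamma)}(0)$ for $y,\gamma\ge0$ [19]. For $k<m$,

$$L_k^{(1-\beta)}(0)\le m^{1-\beta}/\Gamma(2-\beta)\le1.13\,m^{1-\beta}.$$

The coefficients $kq^{k-1}$ increase for $k<m$, because $m(1-q)\le1$. Summation by parts and termwise differentiation give, respectively,

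$$|\rho|\le2.26\,\frac{(m^2/b)^{2-\beta}}{1-\beta}\le\frac14,\qquad|\rho'|\le0.57\,m^2\,\frac{(m^2/b)^{2-\beta}}{1-\beta}\le\frac b2.$$

Thus $|\rho-\rho(0)|\le\frac12\min(1,b\tau)$. On the other hand, $h\ge1-(1-b\tau)e^{-b\tau}\ge\min(1,b\tau)$. ∎

Let $\Lambda=\int_0^\infty\mu\,d\tau$, and let $\psi_0=\mu/\Lambda$ be the waiting-time density. It can be sampled by rejection. Draw

$$\tau=\frac{\mathcal G}{b}\max\Big\{1,\Big(\frac{1-\beta}{v}\Big)^{1/\beta}\Big\},\tag{10}$$

where $\mathcal G$ is a gamma number of shape $1-\beta$ and $v$ is an independent uniform number. With probability $1-\beta$ this is a gamma number times a Pareto number, with density proportional to $(1-e^{-b\tau})\nu$ [20]. Otherwise it has density proportional to $\tau e^{-b\tau}\nu$. The mixture is $h\nu$ divided by its mass $b^\beta/(1-\beta)$.

Accept $\tau$ with probability $2[h+\rho-\rho(0)]/(3h)$, which lies in $[1/3,1]$ by Lemma 1. With the Laguerre recurrence, a trial costs $O(m)$ arithmetic operations.

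We can now define the walk of Theorem 3. A subscript $x$ indicates the order $\beta(x)$. Take $\Lambda_*=\sup_x\Lambda_x/D(x)$ and repeat two steps:

1. Make a jump with density (8), arriving at a point $x$.
2. With probability $\Lambda_x/[\Lambda_*D(x)]$, wait for a time with density $\mu_x/\Lambda_x$. Otherwise do not wait.

For constant $\beta$ and $D=1$ this is the uncoupled jump-first walk with $\Lambda_*=\Lambda$ and joint density $\varphi_0=\lambda\psi_0$.

### C. Laplace exponent of the waiting times

Put $\Phi(s)=\int_0^\infty(1-e^{-s\tau})\mu(\tau)\,d\tau$ and $\zeta=s/(s+m)$. Let $g_k(y)=e^{-y}L_k^{(-\beta)}(y)/L_k^{(-\beta)}(0)$. Rodrigues' formula gives

$$\int_0^\infty\tau e^{-s\tau}\nu(\tau)g_k(m\tau)\,d\tau=\beta s^{\beta-1}\zeta^{k+1-\beta}.$$

The negative binomial probabilities

$$a_k=(1-q)^{2-\beta}q^{k-1}\frac{\Gamma(k+1-\beta)}{\Gamma(2-\beta)\,(k-1)!},\qquad k\ge1,$$

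satisfy $\sum_ka_k\zeta^{k+1-\beta}=[s/(s+b)]^{2-\beta}$. Moreover $h=1-g_1(b\tau)$ and $\rho=\sum_{k<m}a_kg_k(m\tau)$. Therefore

$$\Phi'(s)=\beta s^{\beta-1}[1-B(s)],\tag{11}$$

$$[1-\rho(0)]B(s)=\Big(\frac s{s+b}\Big)^{2-\beta}-\sum_{k<m}a_k\zeta^{k+1-\beta}=\sum_{k\ge m}a_k\zeta^{k+1-\beta}.\tag{12}$$

The middle expression continues $\Phi$ analytically to $\mathbb C\setminus(-\infty,0]$. The last one, together with $\sum_{k\ge m}a_k=1-\rho(0)$, shows that

$$|B(s)|\le|\zeta|^m\le1\qquad\text{for }\operatorname{Re}s\ge-m/2.\tag{13}$$

Integrating Eq. (11) with the beta integral $\int_0^\infty\beta s^{\beta-1}(1-\zeta^{k+1-\beta})\,ds=m^\beta/L_k^{(-\beta)}(0)$ gives the rate in closed form:

$$\Lambda=\frac{b^\beta q^{m-1}\,[1+m(m-1)/b]}{(1-\beta)[1-\rho(0)]}.$$

For $t\ge1$ we use two contours, parametrized by $\omega\in\mathbb R$:

$$\mathcal C_0:\quad s=\frac1t+i\omega-\eta|\omega|,$$

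$$\mathcal C:\quad s=\frac1t+i\omega-\eta\min\Big(|\omega|,\frac m4\Big)-\max(|\omega|-Km^2,0).$$

They share the *inner part* $|\omega|\le m/4$; the rest of each is its *outer part*. We take $\eta\le1/2$ with $\beta_1(\pi/2+\eta)<\pi/2$. Then $\operatorname{Re}s^\beta\ge c|s|^\beta$ and $|s|\ge c/t$ on $\mathcal C_0$. From here on, $c$ and $C$ are positive constants that may change from line to line.

**Lemma 2.** *For $\eta$ small, $K$ large, and $m\ge m_0$, all uniformly in $\beta\in[\beta_0,\beta_1]$ and $t\ge1$,*

$$|\Phi(s)-s^\beta|\le\Big(\frac{3|s|}{2m}\Big)^m|s|^\beta\le2^{-m}|s|^\beta\quad\text{on the inner part},\tag{14}$$

$$\operatorname{Re}\Phi(s)\ge c,\qquad|\Phi(s)|\le Cm^2\quad\text{on the outer part of }\mathcal C.\tag{15}$$

*The bounds (15) also hold for all $|s|\ge Km^2$ in the cut plane.*

*Proof.* Take $m_0\ge\max(20,4/\eta)$. On the inner part $|s|\le m/3$, so $|\zeta|\le3|s|/(2m)$. Integrating Eq. (11) along the segment from $0$ to $s$ and using Eq. (13) gives Eq. (14).

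For $|\omega|\ge m/4$, Lemma 1 gives

$$\operatorname{Re}\Phi(i\omega)\ge\frac12\int_{4/m}^{20/m}(1-\cos\omega\tau)\nu(\tau)\,d\tau\ge\frac4m\,\nu\Big(\frac{20}m\Big)\ge cm^\beta,$$

with $c$ independent of $\eta$ and $K$. By Eq. (13), $|\Phi'(s)|\le2\beta|s|^{\beta-1}$ for $\operatorname{Re}s\ge-m/2$. On the portion $m/4\le|\omega|\le Km^2$ of $\mathcal C$ it follows that

$$|\Phi(s)-\Phi(i\omega)|\le2\eta(m/4)^\beta,\qquad|\Phi(s)|\le2|s|^\beta.$$

This proves Eq. (15) there if $\eta$ is small.

For $|s|\ge2b$, the middle expression in Eq. (12) and $m^2\le b$ give $|1-B(s)|\le Cb/|s|$. Integrating $\Phi'$ along a circular arc to the positive axis, and then to infinity, yields $|\Phi(s)-\Lambda|\le Cb|s|^{\beta-1}$. Since $\Lambda$ is comparable to $b^\beta$, this is at most $\Lambda/2$ for $|s|\ge Km^2$ and $K$ large. ∎

## IV. Analytical results

### A. Error of the explicit walk

We first prove Theorem 3. The walk visits the points $Y(r_i)$. Given $Y$, the pairs $(r_i,\tau_i)$ with $\tau_i>0$ form a Poisson process of intensity $\mu_{Y(r)}(\tau)/D(Y(r))$. Hence $S_m(r)=\sum_{r_i\le r}\tau_i$ satisfies Eq. (5) with $f_r$ replaced by $f_r^m=\Phi_{Y(r)}/D(Y(r))$. Its inverse is $\sigma_m(t)=r_{N(t)+1}$, and $x(t)=Y(\sigma_m(t))$. It is therefore enough to compare the laws of $\sigma(t)$ and $\sigma_m(t)$ given $Y$. For the error bound we may assume $m\ge m_0$, with $m_0$ as large as needed.

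The law of $S(r)$ has no atom in $(0,\infty)$, so Laplace inversion gives

$$Q(r,t):=P(\sigma(t)>r\mid Y)=\frac1{2\pi i}\int_{\mathcal C_0}\exp\Big(st-\int_0^rf_{r'}(s)\,dr'\Big)\frac{ds}s.\tag{16}$$

The corresponding function $Q_m$ is given by the same formula with $f^m$ and $\mathcal C$. The Bromwich line can be moved to these contours because the exponents have nonnegative real part for large $|s|$ in the regions crossed. The densities $-\partial_rQ$ and $-\partial_rQ_m$ follow by inserting a factor $f_r$ or $f_r^m$.

On the inner part, $|f_r^m-f_r|\le2^{-m}|f_r|$, and every convex combination of $f_r$ and $f_r^m$ has real part at least $c|f_r|$. Put $y(r)=\int_0^r|f_{r'}|\,dr'$. Differentiating along the convex combination gives

$$\int_0^\infty\Big|f_r^me^{-\int_0^rf^m}-f_re^{-\int_0^rf}\Big|\,dr\le2^{-m}\int_0^\infty(1+2y)e^{-cy}\,dy.$$

The integral of $|e^{st}\,ds/s|$ over the inner part is bounded uniformly in $t$.

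On the outer parts we estimate the two terms separately. We have

$$\int_0^\infty|f_r^m|\,e^{-\int_0^r\operatorname{Re}f^m}\,dr\le\sup_r\frac{|f_r^m|}{\operatorname{Re}f_r^m}\le Cm^2,$$

and likewise for $f_r$. The integral of $|e^{st}\,ds/s|$ over either outer part is at most $Cm^2e^{-\eta m/4}$. These bounds also justify the exchanges of integration. Altogether

$$\int_0^\infty|\partial_r(Q_m-Q)|\,dr\le C\big(2^{-m}+m^4e^{-\eta m/4}\big)$$

for every path $Y$ and every $t\ge1$. This is the asserted error bound.

By optional stopping for the Poisson process, the expected number of jumps is $\Lambda_*\mathbb E\sigma_m(t)$. Lemma 1 gives $\Phi_x(1/t)\ge ct^{-\beta_1}$ for all $m\ge2$. Markov's inequality then gives

$$Q_m(r,t)\le e\,\mathbb E[e^{-S_m(r)/t}\mid Y]\le\exp(1-crt^{-\beta_1}/D_1).$$

Thus $\mathbb E\sigma_m(t)\le CD_1t^{\beta_1}$, while $\Lambda_*\le Cm^{2\beta_1}/D_0$. This proves Theorem 3. For constant coefficients, taking $m$ to be a small multiple of $n^{1/(2\beta)}$ proves the upper bound in Eq. (7). ∎

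### B. An exact coupled walk for $\alpha<2$

Let $\beta$ be constant and $D=1$. Fix $m=m_0$; constants may now depend on $\alpha$ and $\beta$. Let $p_0$ be the density of the walk with step density $\varphi_0=\lambda\psi_0$. We shall see that $u-p_0$ decays in time faster than $\psi_0$, so that it can be cancelled by a small relative change of $\varphi_0$. Convolution algebras of functions dominated by a heavy-tailed density, as used here, go back to Ref. [21].

*Decay in time.* The function $H=Q_m-Q$ satisfies

$$|\partial_r^i\partial_t^jH(r,t)|\le Ct^{-2}(1+r)^{-3},\qquad i,j\in\{0,1\},\quad t\ge1.\tag{17}$$

To see this, differentiate Eq. (16) with the contours held fixed. On the inner part, Eq. (14) bounds the difference of the integrands by $C|e^{st}||s|^{m-1}e^{-cr|s|^\beta}$. Since $|s|^\beta\ge c/t$, the last factor is at most $Ct^3(1+r)^{-3}$. The remaining factors have integral at most $Ct^{-m}$, and $m\ge5$. By Eq. (15), the outer parts contribute at most $Ce^{-c(t+r)}$.

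*Domination in space.* For $\alpha<2$, the density $\ell_r(x)$ is comparable to $\min(r^{-1/\alpha},r|x|^{-1-\alpha})$ [22]. With Eq. (8) this gives $\ell_r\le Cr\lambda$ for $r\ge1$. Equation (8) also gives $\int_0^1\ell_r\,dr\le C\lambda$. Hence

$$\int_0^\infty(1+r)^{-3}\ell_r(x)\,dr\le C\lambda(x).\tag{18}$$

This is the only step that needs $\alpha<2$. In particular,

$$\lambda*\lambda=\int_0^\infty\Lambda^2re^{-\Lambda r}\ell_r\,dr\le C\lambda.$$

By Lemma 1, $\psi_0$ is comparable to $\min(\tau^{-\beta},\tau^{-1-\beta})$, so $\psi_0*\psi_0(\tau)\le2\sup_{[\tau/2,\tau]}\psi_0\le C\psi_0(\tau)$. For the convolution in space and time we obtain

$$\varphi_0*\varphi_0\le C_0\varphi_0.\tag{19}$$

*The correction.* Put $W(x,t)=\int_0^\infty\ell_r(x)H(r,t)\,dr$. We have $u-p_0=\int_0^\infty\ell_r\,\partial_rH\,dr$ and $H(0,t)=0$, so integration by parts gives

$$\hat u-\hat p_0=A\hat W.\tag{20}$$

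Let $t_c\ge1$. Choose a smooth $\chi(t)\in[0,1]$ that vanishes for $t\le t_c$, equals $1$ for $t\ge t_c+1$, and has $|\chi'|\le2$. Define

$$Z=\partial_t(\chi W),\qquad M=\partial_t[\chi(u-p_0)]+\Lambda(Z-\psi_0*Z),$$

where the convolution with $\psi_0$ is in time only. Equation (20) and $\Phi=\Lambda(1-\tilde\psi_0)$ give

$$\tilde M=(A+\Phi)\tilde Z.\tag{21}$$

By Eqs. (17) and (18), both $Z$ and $\partial_t[\chi(u-p_0)]$ are bounded in modulus by

$$C\lambda(x)\,t^{-2}\mathbf 1_{t\ge t_c}\le Ct_c^{\beta-1}\varphi_0(x,t).$$

Since $\psi_0*\psi_0\le C\psi_0$, it follows that $|M|\le\epsilon\varphi_0$ with $\epsilon=Ct_c^{\beta-1}$. The new step density is

$$\varphi=\varphi_0-(\delta-\varphi_0)*\sum_{j\ge1}M^{*j},\tag{22}$$

where $\delta$ is the unit mass at the origin of space-time. Equation (19) gives $|M^{*j}|\le\epsilon^jC_0^{j-1}\varphi_0$. For $t_c$ large enough, the series converges and

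$$|\varphi-\varphi_0|\le\frac{(1+C_0)\epsilon}{1-C_0\epsilon}\,\varphi_0\le\frac12\varphi_0.\tag{23}$$

Thus $\varphi\ge0$. Its transform satisfies

$$1-\tilde\varphi=\frac{1-\tilde\varphi_0}{1-\tilde M}.$$

The function $\chi W$ vanishes at $t=0$ and as $t\to\infty$, so $\tilde Z(\kappa,0)=\tilde M(\kappa,0)=0$. Hence $\tilde\varphi(\kappa,0)=\hat\lambda(\kappa)$. This shows that $\varphi$ is a probability density and that its jump marginal is still $\lambda$.

*Exactness.* We have $1-\tilde\varphi_0=(A+\Phi)/(A+\Lambda)$. Equations (1) and (21) give, for the jump-first walk with density $\varphi$,

$$1-F=\frac A{A+\Phi}(1-\tilde M)=\frac A{A+\Phi}-A\tilde Z.$$

The first term on the right is $1-s\tilde p_0$. By Eq. (20), $A\tilde Z$ is $s$ times the transform of $\chi(u-p_0)$. Uniqueness of transforms and right continuity in $t$ yield

$$p=(1-\chi)\,p_0+\chi\,u.$$

So $p=u$ for $t\ge t_c+1$. For these times, letting $\kappa\to0$ in Eq. (2) gives $1+\mathbb EN(t)=\Lambda t^\beta/\Gamma(1+\beta)$. Rescaling $t_c+1$ to $t_*$ proves the first part of Theorem 1. ∎

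By Eq. (23), a step can be drawn by rejection from $\varphi_0$ with $3/2$ trials on average. The series for $\varphi/\varphi_0$ converges uniformly and geometrically, so the series method [23] decides each trial after a finite expected number of terms. These terms are convolution integrals rather than elementary expressions.

### C. Cases without an exact walk

Suppose that a walk of either convention satisfies Eq. (6). Then $F-G$ is entire in $s$. If the waiting times were bounded, $F$ would be meromorphic in the whole plane by Eq. (1), whereas $G$ has a branch point at $s=0$ for $\kappa\ne0$. Hence $P(\tau>t)>0$ for all $t$. A wait-first walk then has an atom at the origin at all times, contradicting Eq. (6).

Now take a jump-first walk, $\alpha=2$, and $t\ge t_*$. The measure $\lambda_t=P(\xi\in\cdot\,,\,\tau>t)$ is nonzero. The event $\{t_k\le t,\ \tau_{k+1}>t\}$ implies $N(t)=k$, so $V_t*\lambda_t\le u(\cdot,t)$ as measures. The terms $k=0,1$ of $V_t$ then give $\lambda\le V_t+u(\cdot,t)$.

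For real $\theta$,

$$\int e^{\theta x}u(x,t)\,dx=E_\beta(\theta^2t^\beta)\le C\exp(C|\theta|^{2/\beta}),\qquad\int e^{\theta x}\lambda_t(dx)\ge ce^{-C|\theta|}.$$

It follows that $\hat V_t$ and $\hat\lambda$ are entire functions of finite order. Equation (2) becomes

$$1-E_\beta(-\kappa^2t^\beta)=[1-\hat\lambda(\kappa)]\hat V_t(\kappa),\qquad\kappa\in\mathbb C,\quad t\ge t_*.$$

For $\kappa\ne0$ the left side cannot vanish for all $t\ge t_*$. Also $\hat V_t(0)\ge1$. Thus $1-\hat\lambda$ has a double zero at the origin and no other zero. By Hadamard's factorization theorem, $1-\hat\lambda=\kappa^2e^{\Pi(\kappa)}$ for a polynomial $\Pi$.

On the real axis $|1-\hat\lambda|\le2$, so the real polynomial $\operatorname{Re}\Pi$ tends to $-\infty$ in both directions. Consequently $\hat\lambda(\kappa)\to1$ as $\kappa\to\pm\infty$. The mean value of $\hat\lambda$ over the line equals $P(\xi=0)$, so $\xi=0$ almost surely. This contradicts Eq. (6) and completes the proof of Theorem 1. ∎

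### D. Lower bound for all uncoupled walks

It remains to prove the lower bound in Eq. (7). An uncoupled jump-first walk is a wait-first walk with a random starting point, so we consider only the latter. We show that, for suitable $T_0$ and $R_0$, an error of at most $e^{-T_0R}$ on $[t_*,T_0t_*]$ with $R\ge R_0$ implies

$$1+n\ge cR^{2\beta}.\tag{24}$$

Taking $R$ to be a large multiple of $n^{1/(2\beta)}$ then gives the bound. In this subsection $c$, $C$, and all implied constants depend only on $\beta$; in particular they do not depend on $T_0$.

Rescale so that $t_*=R$. Choose three wave numbers with $|\kappa_j|^\alpha=1/\theta_j$, where

$$\theta_1=1,\qquad\theta_2=\tfrac12,\qquad\theta_3=e^{-R}.$$

Put $w=s^\beta$ and $U=\tilde\psi/(1-\tilde\psi)$. By Eqs. (1) and (4), there are constants $k_j$ such that

$$F_j:=\frac{F(\kappa_j,s)}{\theta_j}=\frac{k_j}{1+[1-\hat\lambda(\kappa_j)]U},\qquad G_j:=\frac{G(\kappa_j,s)}{\theta_j}=\frac w{1+\theta_jw}.\tag{25}$$

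Split the Laplace integral of $\hat p-\hat u$ at $R$ and at $T_0R$. On the disk $\Delta=\{|s-1|\le1/2\}$ this gives

$$F_j=G_j+P_j+O(e^{R-T_0R/2}),\qquad P_j(s)=\frac s{\theta_j}\int_0^Re^{-st}(\hat p-\hat u)(\kappa_j,t)\,dt.\tag{26}$$

The function $P_j$ carries the uncontrolled error at early times. It is entire, vanishes at $0$, and satisfies $|P_j|\le2R|s|e^{R(1+|s|)}$.

Call a quantity *moderate* if it is $O(e^{CR})$, and *negligible* if it is $O(e^{(C-cT_0)R})$. We write $\approx$ for equality up to a negligible term. Only finitely many such terms occur, so $T_0$ can be fixed to make all of them $O(e^{-R})$. We then take $R_0$ large.

*Relations between wave numbers.* For $i\ne j$, the functions $F_i$, $F_j$, and $F_iF_j$ have a common denominator and numerators affine in $U$. Hence

$$c_1F_i+c_2F_j+c_3F_iF_j=0$$

for constants with $\max_l|c_l|=1$.

Put $H_j=G_j+P_j$, $s=e^y$, and $w=e^{\beta y}$. The function

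$$J=(1+\theta_iw)(1+\theta_jw)(c_1H_i+c_2H_j+c_3H_iH_j)$$

is entire in $y$ and moderate on each fixed compact set. By Eq. (26) it is negligible near $y=0$. Hadamard's three-circles theorem makes it negligible on each fixed compact set.

Let an asterisk denote the shift $y\mapsto y+2\pi i$. Then $P_j^*=P_j$ and $w^*=\Omega w$, where $\Omega=e^{2\pi i\beta}\ne1$. With $d_j=(1+\theta_jw)(1+\theta_jw^*)$ we have

$$H_j-H_j^*=\frac{w-w^*}{d_j},\qquad\Sigma_j:=d_j\,\frac{H_j+H_j^*}2=\frac{w+w^*}2+\theta_jww^*+d_jP_j.$$

Multiply $J$ by $(1+\theta_iw^*)(1+\theta_jw^*)$ and $J^*$ by $(1+\theta_iw)(1+\theta_jw)$. Subtracting and dividing by $w-w^*$ gives

$$c_1d_j+c_2d_i+c_3(\Sigma_i+\Sigma_j)\approx0.\tag{27}$$

As a polynomial in $w$, $c_1d_j+c_2d_i$ has constant coefficient $c_1+c_2$ and leading coefficient $\Omega(c_1\theta_j^2+c_2\theta_i^2)$. The $\theta_j$ are uniformly separated, so Eq. (27) bounds $|c_1|$ and $|c_2|$ by a moderate multiple of $|c_3|$ plus a negligible term. Thus $1/c_3$ is moderate. We may therefore normalize $c_3=-1$, with $c_1$ and $c_2$ moderate.

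*The early error is negligible.* Add Eq. (27) for the pairs $(1,2)$ and $(1,3)$, and subtract it for $(2,3)$. This shows that $\Sigma_1$, and hence $d_1P_1$, equals a polynomial in $w$ of degree at most two, up to a negligible term.

Evaluate at fixed points $y$ where $w=-1$ and $w=-1/\Omega$, the two distinct zeros of $d_1$. The polynomial is negligible at both, so $d_1P_1\approx k_0d_1$ for a constant $k_0$. On $|s|=2$ the function $d_1$ is bounded away from zero, so $P_1\approx k_0$ there. The maximum principle and $P_1(0)=0$ give

$$P_1\approx0\qquad\text{for }|s|\le2.\tag{28}$$

*The large wave number.* Consider the pair $(1,3)$, for which $F_1F_3=c_1F_1+c_2F_3$. Put $l(w)=c_2+(c_2-1)w$. On $|s|=2$, the relation $J\approx0$ and Eq. (28) give $H_3\,l(w)\approx-c_1w$, and the same holds after the shift. Using the formula for $H_3-H_3^*$, we obtain

$$l(w)\,l(w^*)\approx-c_1c_2\,d_3.$$

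The constant and leading coefficients give $c_2^2\approx-c_1c_2$ and $(c_2-1)^2\approx c_2^2\theta_3^2$. Hence $c_2=1+O(e^{-R})$ and $c_1=-1+O(e^{-R})$. On $\Delta$ we have $F_1\approx w/(1+w)$, so $F_3\ne0$ and

$$-\frac{c_1}{F_3}=\frac{c_2}{F_1}-1=s^{-\beta}+O(e^{-R}).$$

The left side is not constant, so $\hat\lambda(\kappa_3)\ne1$. By Eq. (25) it equals $k(U+z)$, with a constant $k\neq0$ and $z=1/[1-\hat\lambda(\kappa_3)]$. We have shown that

$$I(s):=ks^\beta[U(s)+z]=1+O(e^{-R})\qquad\text{on }\Delta.\tag{29}$$

*Counting jumps.* Since $|\hat\lambda|\le1$, we have $\operatorname{Re}z\ge1/2$. Since $|\tilde\psi|<1$ for $\operatorname{Re}s>0$, we have $\operatorname{Re}U>-1/2$ there. Thus $I$ has no zero in this half-plane, and its argument varies by less than $2\pi$.

Take the branch of $\log I$ that is small on $\Delta$. Then $|\operatorname{Im}\log I|\le7$, so $\tanh(\frac1{10}\log I)$ is analytic and bounded by $1$ in the half-plane. In the variable $v=(s-1)/(s+1)$, it is $O(e^{-R})$ for $|v|\le1/5$.

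Put $L=R/5$. At $s=L$ and at $s=1/L$ we have $\log(1/|v|)\ge2/L$. The three-circles theorem bounds the function at both points by $(Ce^{-R})^{1/L}$, which is at most $0.01$ for large $R$. Therefore $1/2\le|I|\le2$ at both points.

At $s=L$ we have $U\ge0$ and $|U+z|\ge1/2$, so $|k|\le4L^{-\beta}$. It follows that

$$U(1/L)\ge U(1/L)-U(L)=\frac{|L^\beta I(1/L)-L^{-\beta}I(L)|}{|k|}\ge\frac{L^{2\beta}}8-\frac12.$$

Finally, $U(s)=\sum_{i\ge1}\mathbb Ee^{-st_i}$. By the renewal property, any interval of length $R$ contains on average at most $1+n$ of the times $t_i$. Hence

$$U(1/L)\le(1+n)\sum_{j\ge0}e^{-5j}\le2(1+n).$$

This proves Eq. (24) and completes the proof of Theorem 2. ∎

## V. Conclusions

For $\alpha<2$ and $\beta<1$, the Green function of the space-time FDE is the exact probability density of a CTRW with i.i.d. steps, at all times beyond any chosen threshold. The walk must jump first and must be coupled, and no such walk exists for $\alpha=2$.

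Among uncoupled walks, an error $\varepsilon$ requires a number of jumps of order $\log^{2\beta}(1/\varepsilon)$, and this number suffices. The walk of Ref. [1] requires at least order $1/\varepsilon$. In heterogeneous media, the explicit walk of Sec. III produces a sample at a fixed time with error $\varepsilon$ in $O(\log^{1+2\beta_1}(1/\varepsilon))$ expected operations, with no continuity assumption on the coefficients.

These results concern the distribution at one time and coefficients that do not depend on time. The constants have not been optimized, and we report no numerical tests. The exact step density is given by a convergent series; whether some exact walk admits an elementary transformation formula remains open.
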